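\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{A short construction of the unbounded representative\\ of the Cuntz-Pimsner extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pim}{\mathcal{O}_E}
\newcommand{\Toe}{\mathcal{T}_E}
\newcommand{\Fock}{\mathcal{F}_E}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathfrak{q}}
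\newcommand{\e}{\mathrm{e}}
\newcommand{\ox}{\otimes}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goffeng, Mesland and Rennie that the number operator and the depth-kore operator combine into an unbounded Kasparov module for the defining extension of a Cuntz-Pimsner algebra. We filter the underlying module by word length and observe that the annihilation operators carry each orthogonal difference of the filtration into a single other one. This gives an exact formula for the commutators, without computing any projection. The proof needs only a closed range condition in place of the second of the original assumptions.
\end{abstract}

\parskip=5pt
\parindent=0pt

\section*{Introduction}

This paper concerns the boundary map in the $KK$-theory of Cuntz-Pimsner algebras. Let $E$ be a finitely generated projective bi-Hilbertian bimodule over a unital separable $C^*$-algebra $A$. Pimsner \cite{Pimsner} defined the algebra $\Pim$ through the extension
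\begin{equation}
\label{ext}
0\to \K_A(\Fock)\to \Toe\to \Pim\to 0,
\end{equation}
whose class in $KK^1(\Pim,A)$ gives the boundary maps in his six term exact sequences.

Rennie, Robertson and Sims \cite{RRS} constructed a conditional expectation $\Phi_\infty:\Pim\to A$ and represented this class by a bounded Kasparov module on the associated completion $\Xi_A$ of $\Pim$. Their hypothesis is that certain ratios of Jones-Watatani indices converge to operators $\q_k$ on $E^{\ox k}$ (Assumption \ref{ass:one} below). Guided by the case of Cuntz-Krieger algebras \cite{GM}, Goffeng, Mesland and Rennie \cite[Theorem 1]{GMR} found an unbounded representative, under a further hypothesis on the form of $\q_k$ (Assumption \ref{ass:two}). We prove their theorem in the following form, which combines Proposition \ref{decomposition} and Theorem \ref{cycle} below. Put
\[
\Lambda:=\{(n,k)\in\Z^2:\ k\geq\max\{0,-n\}\},\qquad
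\psi(n,k):=\begin{cases} n, & k=0,\\ -(k+|n|), & k>0.\end{cases}
\]

\begin{introthm}
\label{main}
Suppose that Assumption \ref{ass:one} holds and that every $\q_k$ has closed range; the latter is implied by Assumption \ref{ass:two}. Then
\[
\Xi_A=\bigoplus_{(n,k)\in\Lambda}\Xi_A^{n,k},\qquad \Xi_A^{n,k}=P_{n,k}\Xi_A,
\]
for projections $P_{n,k}\in\K_A(\Xi_A)$ with finitely generated projective ranges. The number operator $c=\sum nP_{n,k}$ and the depth-kore operator $\kappa=\sum kP_{n,k}$ are self-adjoint and regular. The algebraic direct sum is a core for both, and they commute on it. With $\D=\psi(c,\kappa)$, the triple $(\Pim,\Xi_A,\D)$ is an odd unbounded Kasparov module whose class in $KK^1(\Pim,A)$ is that of \eqref{ext}.
\end{introthm}

Under Assumption \ref{ass:two} the projections, and so the operators, are exactly those of \cite{GMR}; see Remark \ref{same}.

In \cite{GMR} the $P_{n,k}$ are differences of explicit sums $Q_{n,k}$ of rank one operators. These sums are evaluated on monomials, case by case, and the results are used to check the projection identities \cite[Lemmas 2.7--2.10, Proposition 2.11]{GMR}. Commutators are then estimated by rearranging sums of projections. The submodule $\ker(c+\kappa)$ needs a separate cancellation argument, a difficulty noted again in \cite{GMON}. The later papers \cite{AR,GRU} build on this construction, and \cite{DGMW,GMON} treat special cases using groupoids. We know of no other proof of the general theorem.

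Our proof replaces these computations by two observations.
\begin{enumerate}
\item The span in $\Xi_A$ of the monomials $S_\mu S_\nu^*$ with $|\mu|$ and $|\nu|$ fixed is a tensor product of two finitely generated projective modules (Lemma \ref{tensor}). It is therefore complemented. Any two of these spans are nested or orthogonal, so the projection identities are automatic.
\item There is a map $\sigma:\Lambda\to\Lambda$ with $S_e^*\,\Xi_A^\lambda\subseteq\Xi_A^{\sigma(\lambda)}$ for all $e\in E$ (Lemma \ref{shift}). Hence
\[
[\D,S_e^*]=S_e^*\,(\psi\circ\sigma-\psi)(c,\kappa),
\]
and the function $\psi\circ\sigma-\psi$ takes only the values $-2$, $-1$ and $1$.
\end{enumerate}

The cycle itself, including the idea of taking the differences $Q_{n,k}-Q_{n,k-1}$, is due to \cite{GMR}. Our second observation is an adjoint form of \cite[Lemma 2.18]{GMR}, obtained here from two inclusions of subspaces. Building a Dirac operator from the orthogonal differences of a filtration is a familiar device; see for instance Christensen and Ivan \cite{CI}. We identify the class by the usual compression to the Fock module, as in \cite{Pimsner} and \cite[Theorem 3.1]{RRS}. No result of \cite{GMR} or \cite{RRS} is assumed in the proofs.

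Section \ref{sec:setup} contains the definitions and, for completeness, the construction of $\Phi_\infty$. Theorem \ref{main} is proved in Subsections \ref{subsec:dec} and \ref{subsec:cycle}. Subsection \ref{subsec:ex} contains the comparison with \cite{GMR} and an example where Theorem \ref{main} applies although Assumption \ref{ass:two} fails.

\section{The module underlying the extension class}
\label{sec:setup}

\subsection{Hilbert modules and Kasparov modules}
\label{subsec:standard}

Write $\Theta_{x,y}z:=x(y|z)_A$. A Hilbert module over the unital algebra $A$ is finitely generated projective if and only if it has a finite \emph{frame}, that is, a finite family $(x_i)$ with $\sum_i\Theta_{x_i,x_i}=\Id$; see \cite{FL}. Finite frames pass to complemented submodules (project the frame) and to interior tensor products (take the vectors $x_i\ox y_j$). Such tensor products are therefore spanned by simple tensors, with no closure needed. A submodule with a finite frame $(x_i)$ is complemented in any ambient Hilbert module, and the projection onto it is the compact operator $\sum_i\Theta_{x_i,x_i}$.

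We use two facts from \cite{Lance}. If an adjointable operator has closed range, then its range is complemented \cite[Theorem 3.2]{Lance}. If $T$ is densely defined, closed and symmetric, and $T\pm i$ have dense range, then $T$ is self-adjoint and regular \cite[Chapter 9]{Lance}.

Let a unital $C^*$-algebra $B$ act unitally by adjointable operators on a countably generated Hilbert $A$-module $X$. An odd unbounded Kasparov module $(B,X,D)$ is given by a self-adjoint regular operator $D$ with compact resolvent, such that the elements of a dense $*$-subalgebra of $B$ preserve $\Dom D$ and have bounded commutators with $D$. By \cite{BJ}, $(B,X,D(1+D^2)^{-1/2})$ is then a Kasparov module, and this defines the class of $D$ in $KK^1(B,A)$. Under the correspondence with extensions \cite[Section 7]{Kas}, a Kasparov module $(B,X,2Q-1)$ with $Q$ a projection represents the semisplit extension of $B$ by $\K_A(QX)$ with Busby invariant $b\mapsto QbQ+\K_A(QX)$.

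\subsection{Cuntz-Pimsner algebras}

Throughout, $E$ is an $A$-bimodule which is a full, finitely generated projective Hilbert module on each side, with inner products ${}_A(\cdot|\cdot)$ and $(\cdot|\cdot)_A$. Each action of $A$ is injective, and adjointable for the inner product of the other side. The two norms are equivalent, as one sees by expanding in frames. The tensor powers $E^{\ox k}$ over $A$, with $E^{\ox 0}=A$, are bimodules of the same kind \cite{KPW}, their left inner products being determined by
\begin{equation}
\label{leftip}
{}_A(\mu\ox\xi|\nu\ox\eta)={}_A\big(\mu\,{}_A(\xi|\eta)\,\big|\,\nu\big).
\end{equation}
The notation $|\mu|=k$ means $\mu\in E^{\ox k}$. Fix a finite right frame $(e_i)$ of $E$. The vectors $e_\rho=e_{\rho_1}\ox\cdots\ox e_{\rho_k}$, for multi-indices of length $|\rho|=k$, form a right frame of $E^{\ox k}$.

The Toeplitz algebra $\Toe$ is generated by the operators $T_\mu\xi=\mu\ox\xi$ on the Fock module $\Fock=\bigoplus_{k\geq0}E^{\ox k}$. It is the closed span of the $T_\mu T_\nu^*$ and contains $\K_A(\Fock)$. The images $S_\mu$ of the $T_\mu$ in $\Pim:=\Toe/\K_A(\Fock)$ satisfy
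\begin{equation}
\label{relations}
S_\mu S_\nu=S_{\mu\ox\nu},\qquad S_\mu^*S_{\mu'}=(\mu|\mu')_A\ \text{ if }|\mu|=|\mu'|,\qquad \sum_iS_{e_i}S_{e_i}^*=1,
\end{equation}
where we write $a$ for $S_a$ when $a\in A$. The linear span $\A$ of the monomials $S_\mu S_\nu^*$ is a dense $*$-subalgebra of $\Pim$, generated by $A$ and the $S_e$ with $e\in E$.

\subsection{The conditional expectation}

For $T\in\End_A^*(E^{\ox\ell})$ put $\Phi_\ell(T):=\sum_{|\rho|=\ell}{}_A(Te_\rho|e_\rho)$. The frame identity gives $\Phi_\ell(\Theta_{\mu,\nu})={}_A(\mu|\nu)$, so $\Phi_\ell$ is positive and $A$-bilinear. The Jones-Watatani index $\e^{\beta_\ell}:=\Phi_\ell(\Id)$ is thus positive and central. It is invertible because the left inner product is full \cite{KPW}.

\begin{ass}
\label{ass:one}
The limit $\q_k\nu:=\lim_{\ell\to\infty}\e^{-\beta_\ell}\nu\,\e^{\beta_{\ell-k}}$ exists for all $k\geq 0$ and $\nu\in E^{\ox k}$.
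\end{ass}

This assumption is in force from now on. In \cite{RRS,GMR} a polynomial rate of convergence is also required, but we will not need it. The next lemma recalls the expectation of \cite{RRS}.

\begin{lemma}
\label{expectation}
Each $\q_k$ is a bimodule map, and is adjointable and positive for the left inner product. If $T^{(\ell)}$ denotes the compression of $T\in\Toe$ to $E^{\ox\ell}$, then $\Phi_\infty(T):=\lim_\ell\e^{-\beta_\ell}\Phi_\ell(T^{(\ell)})$ exists and descends to a conditional expectation $\Pim\to A$. It satisfies
\begin{equation}
\label{phi}
\Phi_\infty(S_\mu S_\nu^*)=\begin{cases}{}_A(\q_k\mu|\nu), & |\mu|=|\nu|=k,\\ 0, & |\mu|\neq|\nu|.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The indices are positive and central, so $\nu\mapsto\e^{-\beta_\ell}\nu\,\e^{\beta_{\ell-k}}$ is a bimodule map which is symmetric and positive for the left inner product. These properties pass to the pointwise limit.

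The maps $T\mapsto\e^{-\beta_\ell}\Phi_\ell(T^{(\ell)})$ are $A$-bilinear, unital and positive, hence contractive. They vanish on $T_\mu T_\nu^*$ if $|\mu|\neq|\nu|$. If $|\mu|=|\nu|=k\leq\ell$, then $(T_\mu T_\nu^*)^{(\ell)}=\sum_{|\rho|=\ell-k}\Theta_{\mu\ox e_\rho,\nu\ox e_\rho}$. By \eqref{leftip} the value on $T_\mu T_\nu^*$ is then ${}_A(\e^{-\beta_\ell}\mu\,\e^{\beta_{\ell-k}}|\nu)$, which tends to ${}_A(\q_k\mu|\nu)$. So the limit exists on a dense subspace, and hence on $\Toe$. It vanishes for compact $T$, since then $\|T^{(\ell)}\|\to0$.
\end{proof}

The Hilbert module $\Xi_A$ is the separated completion of $\Pim$ for $(x|y)_A:=\Phi_\infty(x^*y)$, and $\Pim$ acts on it by left multiplication. We write $[x]$ for the class of $x$ and $W_{\mu,\nu}:=[S_\mu S_\nu^*]$.

The second hypothesis of \cite{GMR} is the following.

\begin{ass}
\label{ass:two}
For each $k$ there are a projection $p_k\in\End_A^*(E^{\ox k})$ and an element $a_k\in A$, acting from the left, with $\q_k=a_kp_k=p_ka_k$.
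\end{ass}

\begin{lemma}[cf.\ Lemma 2.3 of \cite{GMR}]
\label{closed}
Under Assumption \ref{ass:two}, $a_k$ is invertible with inverse $\Phi_k(p_k)$, and $\q_k$ has closed range.
\end{lemma}

\begin{proof}
Applying $\Phi_\infty$ to $1=\sum_{|\rho|=k}S_{e_\rho}S_{e_\rho}^*$ gives $1=\Phi_k(\q_k)=a_k\Phi_k(p_k)=\Phi_k(p_k)a_k$. So $a_k$ is invertible, and $\q_k=p_ka_k$ has the same range as $p_k$.
\end{proof}

\textbf{In place of Assumption \ref{ass:two} we suppose only that each $M_k:=\q_kE^{\ox k}$ is closed.}

\section{The unbounded representative}
\label{sec:unbounded}

\subsection{The filtration by word length}
\label{subsec:dec}

For $(n,k)\in\Lambda$ define an $A$-sub-bimodule of $\Xi_A$ by
\[
Y_{n,k}:=\operatorname{span}\{W_{\mu,\nu}:\ |\mu|=n+k,\ |\nu|=k\},
\]
and put $Y_{n,k}:=0$ for $(n,k)\notin\Lambda$. Then
\begin{equation}
\label{nested}
Y_{n,k-1}\subseteq Y_{n,k},\qquad\text{and}\qquad Y_{n,k}\perp Y_{m,l}\ \text{ for }n\neq m.
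\end{equation}
The inclusion holds because $W_{\mu,\nu}=\sum_iW_{\mu\ox e_i,\nu\ox e_i}$ by \eqref{relations}. For the orthogonality, the product $(S_\mu S_\nu^*)^*S_{\mu'}S_{\nu'}^*$ in question reduces by \eqref{relations} to a sum of monomials $S_\xi S_\eta^*$ with $|\xi|-|\eta|=m-n$, and $\Phi_\infty$ vanishes on these.

Being closed, the sub-bimodule $M_k$ is complemented in the left Hilbert module $E^{\ox k}$, so it has a finite left frame. Its conjugate $\overline{M_k}$, with $a\bar\xi b:=\overline{b^*\xi a^*}$ and $(\bar\xi|\bar\eta)_A:={}_A(\xi|\eta)$, is therefore a right Hilbert module with a finite frame and an adjointable left action of $A$.

\begin{lemma}
\label{tensor}
For $(n,k)\in\Lambda$ there is a unitary isomorphism of right Hilbert $A$-modules
\[
Y_{n,k}\to E^{\ox(n+k)}\ox_A\overline{M_k},\qquad W_{\mu,\nu}\mapsto\mu\ox\overline{\q_k^{1/2}\nu}.
\]
In particular, $Y_{n,k}$ has a finite frame.
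\end{lemma}

\begin{proof}
The square root $\q_k^{1/2}$ is a norm limit of polynomials in $\q_k$ without constant term. So it is a bimodule map, and its range lies between the range of $\q_k$ and the closure of that range. Its range is therefore $M_k$. With $a=(\mu|\mu')_A$, Equations \eqref{relations} and \eqref{phi} give
\[
(W_{\mu,\nu}|W_{\mu',\nu'})_A=\Phi_\infty(S_{\nu a}S_{\nu'}^*)
={}_A\big((\q_k^{1/2}\nu)a\,\big|\,\q_k^{1/2}\nu'\big)
=\Big(\mu\ox\overline{\q_k^{1/2}\nu}\,\Big|\,\mu'\ox\overline{\q_k^{1/2}\nu'}\Big)_A.
\]
So the map is well defined and preserves inner products. It is $A$-linear because $W_{\mu,\nu}b=W_{\mu,b^*\nu}$, and onto because simple tensors span the target.
\end{proof}

It follows that $Y_{n,k}$ is the range of a projection $Q_{n,k}\in\K_A(\Xi_A)$. We define
\[
P_{n,k}:=Q_{n,k}-Q_{n,k-1},\qquad \Xi_A^{n,k}:=Y_{n,k}\cap Y_{n,k-1}^\perp,\qquad (n,k)\in\Lambda.
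\]

\begin{prop}
\label{decomposition}
The $P_{n,k}$ are mutually orthogonal compact projections with finitely generated projective ranges $\Xi_A^{n,k}$. The algebraic direct sum of these ranges is the dense submodule $[\A]$, so that $\Xi_A=\bigoplus_{(n,k)\in\Lambda}\Xi_A^{n,k}$.
\end{prop}

\begin{proof}
By \eqref{nested}, the $Q_{n,k}$ increase with $k$ and are orthogonal for different $n$. So their successive differences are the mutually orthogonal projections onto the $\Xi_A^{n,k}$. Each $\Xi_A^{n,k}$ is complemented in $Y_{n,k}$ and so has a finite frame. Finally $Q_{n,k}=\sum_{l\leq k}P_{n,l}$, and the $Y_{n,k}$ span $[\A]$.
\end{proof}

\subsection{The shift and the unbounded Kasparov module}
\label{subsec:cycle}

Multiplying $S_\mu S_\nu^*$ on the left by $S_e^*$ shortens $\mu$ if $|\mu|>0$, and lengthens $\nu$ otherwise. Accordingly we define $\sigma:\Lambda\to\Lambda$ by
\[
\sigma(n,k):=\begin{cases}(n-1,k), & n+k>0,\\ (n-1,k+1), & n+k=0.\end{cases}
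\]
The orthogonal differences obey the same rule as the monomials.

\begin{lemma}
\label{shift}
For $a\in A$, $e\in E$ and $\lambda\in\Lambda$ we have $a\,\Xi_A^\lambda\subseteq\Xi_A^\lambda$ and $S_e^*\,\Xi_A^\lambda\subseteq\Xi_A^{\sigma(\lambda)}$.
\end{lemma}

\begin{proof}
The $*$-algebra $A$ preserves every $Y_{n,k}$, hence also every $Y_{n,k}^\perp$. This gives the first inclusion. For the second, let $x\in\Xi_A^{n,k}$.

Suppose that $n+k>0$. Since $S_e^*W_{f\ox\mu,\nu}=W_{(e|f)_A\mu,\nu}$ for $f\in E$, we have $S_e^*x\in Y_{n-1,k}$. If $y\in Y_{n-1,k-1}$, then $S_ey\in Y_{n,k-1}$ and so $(y|S_e^*x)_A=(S_ey|x)_A=0$. Thus $S_e^*x\in\Xi_A^{n-1,k}$.

Suppose that $n+k=0$. Since $S_e^*S_\nu^*=S_{\nu\ox e}^*$, we have $S_e^*x\in Y_{n-1,k+1}$. This module equals $\Xi_A^{n-1,k+1}$, because $(n-1,k)\notin\Lambda$ and so $Y_{n-1,k}=0$.
\end{proof}

For $f:\Lambda\to\R$, let $f(c,\kappa)$ be the closure of the symmetric operator $\sum_\lambda f(\lambda)P_\lambda$ on $[\A]$. The operators $f(c,\kappa)\pm i$ map $[\A]$ onto itself, so $f(c,\kappa)$ is self-adjoint and regular. All these operators preserve their common core $[\A]$ and commute on it. If $f$ is bounded, then $f(c,\kappa)$ is adjointable with norm at most $\sup|f|$. If $f$ vanishes at infinity, then the sum converges in norm and $f(c,\kappa)$ is compact. The functions $n$, $k$ and $\psi(n,k)$ give the operators $c$, $\kappa$ and $\D$. The following theorem thus completes the proof of Theorem \ref{main}.

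\begin{thm}
\label{cycle}
The triple $(\Pim,\Xi_A,\D)$ is an odd unbounded Kasparov module, and its class in $KK^1(\Pim,A)$ is the class of the extension \eqref{ext}.
\end{thm}

\begin{proof}
Since $|\psi(n,k)|=|n|+k$ tends to infinity on $\Lambda$, the operator $\D$ has compact resolvent.

By Lemma \ref{shift}, on each $\Xi_A^\lambda$, and hence on $[\A]$, we have $[\D,a]=0$ for $a\in A$ and
\begin{equation}
\label{commutator}
[\D,S_e^*]=S_e^*\,(\psi\circ\sigma-\psi)(c,\kappa),\qquad e\in E.
\end{equation}
The right hand side is adjointable, because
\[
(\psi\circ\sigma-\psi)(n,k)=\begin{cases}
-2, & n+k=0,\\
-1, & n+k>0,\ k=0,\\
|n|-|n-1|=\pm1, & n+k>0,\ k>0.
\end{cases}
\]
All elements of $\A$ preserve $[\A]$. Those whose commutator with $\D$ agrees on $[\A]$ with an adjointable operator form a $*$-subalgebra, by the Leibniz rule and the symmetry of $\D$. It contains $A$ and the $S_e^*$, so it is $\A$. As $[\A]$ is a core for the closed operator $\D$, it follows that $\A$ preserves $\Dom\D$, with bounded commutators there. So we have an unbounded Kasparov module.

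Let $Q:=\sum_{n\geq0}P_{n,0}$. Since $\psi(n,k)\geq0$ exactly when $k=0$, the difference $\D(1+\D^2)^{-1/2}-(2Q-1)$ is given by a function vanishing at infinity on $\Lambda$, and so is compact. Hence $(\Pim,\Xi_A,2Q-1)$ is a Kasparov module with the same class as $\D$. We have $\Xi_A^{n,0}=Y_{n,0}=\{[S_\xi]:|\xi|=n\}$. By \eqref{relations}, the map $\xi\mapsto[S_\xi]$ therefore identifies $\Fock$ unitarily with $Q\Xi_A$, and under this identification $QS_\mu Q=T_\mu$. The $*$-homomorphism $x\mapsto QxQ+\K_A(\Fock)$ thus agrees on generators, and so everywhere, with the inclusion
\[
\Pim=\Toe/\K_A(\Fock)\subseteq\End_A^*(\Fock)/\K_A(\Fock).
\]
This inclusion is the Busby invariant of \eqref{ext}.
\end{proof}

\begin{rmk}
The same proof applies to any $\psi:\Lambda\to\R$ such that $|\psi|$ tends to infinity, $\psi\circ\sigma-\psi$ is bounded, and $\psi(n,k)\geq0$ exactly when $k=0$. This includes the variants in \cite[Remark 2.16]{GMR}.
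\end{rmk}

\subsection{Comparison with the original construction and an example}
\label{subsec:ex}

\begin{rmk}
\label{same}
Suppose that Assumption \ref{ass:two} holds. We check that our projections are those of \cite{GMR}. By Lemma \ref{closed}, the idempotent $p_k$ has the same range and kernel as $\q_k$. It is therefore also the orthogonal projection of the left Hilbert module $E^{\ox k}$ onto $M_k$, and so a bimodule map. Hence $a_k=\Phi_k(p_k)^{-1}$ is positive and central, and $\q_k^{1/2}=a_k^{1/2}p_k$. Let $(f_\tau)$ be a finite left frame of $E^{\ox k}$. The unitary of Lemma \ref{tensor} sends the vectors
\[
w_{\rho,\tau}:=W_{e_\rho,\,a_k^{-1/2}p_kf_\tau},\qquad |\rho|=n+k,
\]
to the frame $e_\rho\ox\overline{p_kf_\tau}$. So $Q_{n,k}=\sum_{\rho,\tau}\Theta_{w_{\rho,\tau},w_{\rho,\tau}}$, which is the definition of $Q_{n,k}$ in \cite[Lemma 2.10]{GMR}.
\end{rmk}

\begin{ex}[Primitive graphs]
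Let $G=(G^0,G^1,r,s)$ be a finite directed graph, $A=C(G^0)$ and $E=C(G^1)$. The left and right actions are defined through $r$ and $s$, and the left and right inner products by summing over the fibres of $r$ and $s$. Let $B(v,w)$ count the edges with range $v$ and source $w$, so that $\e^{\beta_\ell}=B^\ell1$. Suppose that $B$ is primitive, with spectral radius $t$. By the Perron-Frobenius theorem, $t^{-\ell}\e^{\beta_\ell}$ converges to a strictly positive eigenvector $h\in A$. So Assumption \ref{ass:one} holds, as was shown in \cite{RRS}, and
\[
\q_k\nu=t^{-k}h^{-1}\nu h.
\]
This operator is invertible, and Theorem \ref{main} applies.

Assumption \ref{ass:two} can fail here. For $B=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, the number $t$ is the golden ratio and $h$ is proportional to $(t,1)$. On the two edges whose range is the first vertex, $\q_1$ acts by the distinct scalars $t^{-1}$ and $t^{-2}$. So $\q_1$ is not left multiplication by an element of $A$, while its invertibility would force $p_1=\Id$. The closed range condition is thus strictly weaker than Assumption \ref{ass:two}. In particular, the assertion in \cite[Example 2.6]{GMR} that primitive graphs satisfy Assumption \ref{ass:two} does not hold as stated, but the conclusion of \cite[Theorem 1]{GMR} is valid for all of them.
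\end{ex}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AR} F. Arici, A. Rennie, \emph{The Cuntz-Pimsner extension and mapping cone exact sequences}, Math. Scand. \textbf{125} (2019), 291--319.

\bibitem{BJ} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem{CI} E. Christensen, C. Ivan, \emph{Spectral triples for AF $C^*$-algebras and metrics on the Cantor set}, J. Operator Theory \textbf{56} (2006), 17--46.

\bibitem{DGMW} R. J. Deeley, M. Goffeng, B. Mesland, M. F. Whittaker, \emph{Wieler solenoids, Cuntz-Pimsner algebras and $K$-theory}, arXiv:1606.05449.

\bibitem{FL} M. Frank, D. R. Larson, \emph{Frames in Hilbert $C^*$-modules and $C^*$-algebras}, J. Operator Theory \textbf{48} (2002), 273--314.

\bibitem{GM} M. Goffeng, B. Mesland, \emph{Spectral triples and finite summability on Cuntz-Krieger algebras}, Doc. Math. \textbf{20} (2015), 89--170.

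\bibitem{GMON} M. Goffeng, B. Mesland, \emph{Spectral triples on $O_N$}, arXiv:1610.01356.

\bibitem{GMR} M. Goffeng, B. Mesland, A. Rennie, \emph{Shift-tail equivalence and an unbounded representative of the Cuntz-Pimsner extension}, Ergodic Theory Dynam. Systems \textbf{38} (2018), no.~4; arXiv:1512.03455.

\bibitem{GRU} M. Goffeng, A. Rennie, A. Usachev, \emph{Constructing KMS states from infinite-dimensional spectral triples}, arXiv:1811.06923.

\bibitem{KPW} T. Kajiwara, C. Pinzari, Y. Watatani, \emph{Jones index theory for Hilbert $C^*$-bimodules and its equivalence with conjugation theory}, J. Funct. Anal. \textbf{215} (2004), 1--49.

\bibitem{Kas} G. G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem{Lance} E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Ser. \textbf{210}, Cambridge University Press, 1995.

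\bibitem{Pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\Z$}, in: Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{RRS} A. Rennie, D. Robertson, A. Sims, \emph{The extension class and KMS states for Cuntz-Pimsner algebras of some bi-Hilbertian bimodules}, J. Topol. Anal. \textbf{9} (2017); arXiv:1501.05363.

\end{thebibliography}

\end{document}
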